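# Exact Flatband Edges and Exponential Flattening at Finite Dirac Velocity in Honeycomb Lattices for Polaritons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A honeycomb lattice of etched micropillars carries both Dirac cones and a nearly flat $P$ band. We determine how flat this band is from the continuum Schrödinger equation, with no tight-binding approximation. Whenever the $P$ bands are isolated, the edges of the lowest one lie exactly at $K$ and $\Gamma$. Its width then equals the shift of one level of a single pillar under a change of boundary condition. For weakly overlapping circular pillars this width scales as the square of the $S$ bandwidth, so flattening the band also collapses the Dirac bands. We give an etching pattern without this trade-off: the width is exponentially small while the Dirac velocity tends to $\pi\hbar/4ma$. For channels three times as long as they are wide, the width is less than $2\times10^{-6}$ of the splitting of the Dirac bands.

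---

Patterned microcavities allow particles with very different dispersions to coexist in one sample. Jacqmin *et al.* observed this in a honeycomb lattice of overlapping micropillars, whose $S$ modes form Dirac cones and whose $P$ modes form a band with no resolved dispersion [1]. Interactions can dominate such a band only if they exceed its residual width. It is therefore important to know what fixes this width and how far it can be reduced.

The band is exactly flat in two idealizations: the tight-binding model without transverse hopping $t_\perp$ [2], and the network of one-dimensional wires [3]. For real pillars, its dispersion has been described by an energy-dependent $t_\perp$ [1] or by nonorthogonal orbitals [4]. The closest work to ours is that of Liu *et al.* [5]. They computed the width numerically for antidot lattices and, in a multichannel graph model, traced it to the mixing of even and odd transverse modes.

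An exact continuum result is harder to obtain, because band edges need not lie at symmetry points [6]. Reflection symmetry controls the first band of rectangular lattices [7]. The Dirichlet–Neumann rule used for higher bands assumes that they are monotone [8].

In this Letter, we locate the edges of both outer $P$ bands exactly, for pillars of any symmetric shape and at any coupling that leaves the $P$ bands isolated. We then compute the width for weakly overlapping discs. Finally, we construct a lattice in which the width is exponentially small at finite Dirac velocity. Full proofs are in the Supplementary Material.

We use the scalar effective-mass model of Ref. [1], $H=-\Delta+V$, in units $\hbar^2/2m=1$. The wavefunction lives on a connected unetched region $\Omega$ and vanishes on its piecewise smooth walls. The case $\Omega=\mathbb R^2$ is allowed. The potential is real and bounded, and both $\Omega$ and $V$ have the full symmetry of a honeycomb lattice with bond length $a$. The bands are $E_1(\mathbf k)\le E_2(\mathbf k)\le\dots$, and we set

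$$
W=\max E_3-\min E_3,\qquad B=E_2(\Gamma)-E_1(\Gamma).
$$

In the nearest-neighbor model, $W=3|t_\perp|$ for small $t_\perp$, and $B=6t$.

The perpendicular bisectors of the bonds cut the plane into equilateral triangles. We call the part of $\Omega$ in one triangle a *pillar*, and its three open sides *necks*. On a neck, a function splits into parts that are odd and even about the bond axis. We impose a Dirichlet (D) or Neumann (N) condition on each part separately. This defines four single-pillar problems $XY$, where $X$ refers to the odd part and $Y$ to the even part.

Each problem has the symmetry of the triangle, so its levels are singlets or doublets. Let $\lambda_{XY}$ be its lowest doublet. Let $\mu_1\le\mu_2\le\dots$ and $\delta_1\le\delta_2\le\dots$ be all levels of the NN and DD problems, with multiplicity.

**Theorem 1.**

*(a) In every such lattice, $E_3(\mathbf k)\le\lambda_{DN}$, with equality possible only at $\Gamma$. If $\mu_2=\lambda_{NN}<\mu_4$, then also $E_3(\mathbf k)\ge\lambda_{NN}$, with equality possible only at $K$ and $K'$.*

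*(b) Suppose that $\delta_1<\lambda_{NN}$ and $\lambda_{DD}<\mu_4$. Let $\lambda_-\le\lambda_+$ be $\lambda_{DN}$ and $\lambda_{ND}$ in increasing order. Then bands 3 and 6 fill exactly the intervals*

$$
[\lambda_{NN},\lambda_-]\quad\text{and}\quad[\lambda_+,\lambda_{DD}].\tag{1}
$$

*The values $\lambda_{NN},\lambda_{DD}$ are taken at $K$, and $\lambda_\pm$ at $\Gamma$.*

The conditions in (b) express the two gaps that separate the four $P$ bands from the others. In the usual order $\lambda_{DN}\le\lambda_{ND}$, the theorem gives

$$
W=\lambda_{DN}-\lambda_{NN}.\tag{2}
$$

Thus the width is the energy needed to make the odd part of one $P$ mode vanish on the necks. Equation (2) includes all evanescent channels, all mixing with other orbitals, and hopping of every range.

Part (a) rests on an identity. To arbitrary bond amplitudes $z_b$ we associate a continuum wavefunction $u$ that satisfies exactly

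$$
\langle u,(H-\lambda_{DN})u\rangle=-2c\sum_{\text{pillars}}|z_1+z_2+z_3|^2,\qquad c>0,\tag{3}
$$

where $z_1,z_2,z_3$ belong to the three bonds of the pillar. The right side is the line-graph form behind the kagome flatband [9]. Here it arises without any small parameter.

The argument also applies to finite samples. Take $n$ pillars joined by $n_b$ bonds, with unused necks closed by walls. If $\mu_2=\lambda_{NN}$, the levels numbered $n+1,\dots,n_b$ all lie in $[\lambda_{NN},\lambda_{DN}]$, whatever the outline of the sample.

Consider now the geometry of Ref. [1]: hard-wall discs of radius $R$, with $V=0$ and necks of half-width $\epsilon=\sqrt{R^2-a^2/4}$. Let $j_0\approx2.405$ and $j_1\approx3.832$ be the first positive zeros of $J_0$ and $J_1$.

**Theorem 2.** *For small $\epsilon/R$, Eqs. (1) and (2) hold. As $\epsilon/R\to0$,*

$$
W\sim\frac{3j_1^2}{16}\frac{\epsilon^4}{R^6},\qquad
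B\sim\frac{3j_0^2}{2}\frac{\epsilon^2}{R^4},\qquad
\lambda_{ND}-\lambda_{NN}\sim\frac{3j_1^2}{2}\frac{\epsilon^2}{R^4}.\tag{4}
$$

*Band 6 has the same width as band 3 to leading order.*

In tight-binding terms, $|t_\perp/t_\parallel|\sim\epsilon^2/8R^2$. The difference between the two outer bands seen in Ref. [1], where $\epsilon/R=0.6$, lies beyond this leading order. The exponents in Eq. (4) are those known for a small Neumann window in a fixed domain [10]. Eliminating $\epsilon$ gives

$$
\frac WB\sim\frac{j_1^2}{12j_0^4}\,BR^2\approx0.037\,BR^2 .\tag{5}
$$

Reducing the overlap therefore improves the flatness ratio only as fast as it narrows the Dirac bands.

To avoid this cost, we replace each bond by a straight hard-wall channel of width $w$ and length $\ell$, with $V=0$. Three channels meet at an equilateral triangle of side $w$, so $a=\ell+w/\sqrt3$. From each corner of this junction we etch away a small equilateral triangle, or *notch*, of side $\sigma\in[0,w/2)$.

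Without notches, the two lowest bands come from bound states of the junctions and collapse as $w\to0$ [11]. We use the notches to raise this bound state to the channel threshold $\pi^2/w^2$. Such threshold resonances are known to keep thin networks coupled [12,13]. Theorem 1 lets us bound the flatband explicitly at finite $w/\ell$.

**Theorem 3.** *Let $\ell\ge2w$ and $S=\frac\pi2\sqrt{3\ell^2/w^2-1}$.*

*(a) For every $\sigma$,*

$$
W\le\frac{\pi^2}{\ell^2\sinh^2S}.\tag{6}
$$

*(b) There is a $\sigma$ for which $\mu_1=\pi^2/w^2$. For this $\sigma$,*

$$
B\ge\frac{\pi^2}{(\ell+10w)^2},\qquad \frac WB\le\frac{(1+3.2\,w/\ell)^2}{\sinh^2S}.\tag{7}
$$

*(c) For these tuned lattices and large $\ell/w$, the two lowest bands form Dirac cones,*

$$
E_{1,2}=E_D\mp v|\mathbf k-K|+O(|\mathbf k-K|^2).
$$

*As $\ell/w\to\infty$, $av\to\pi/2$ and $a^2B\to\pi^2$.*

In physical units the limiting Dirac velocity is $\pi\hbar/4ma$. Equation (7) gives $W/B<10^{-3}$ for $\ell=2w$, and $W/B<2\times10^{-6}$ for $\ell=3w$. In the latter case $a^2B>0.7$. By Eq. (5), overlapping discs reach this ratio only at $a^2B\approx2\times10^{-4}$, where their Dirac bands are more than three thousand times narrower.

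In summary, the width of the flatband is given exactly by two eigenvalues of one pillar. It can be made exponentially small by etching alone, while the Dirac velocity stays finite. These statements concern the lossless scalar model. Polarization splitting, disorder and, in Theorems 2 and 3, leakage through the walls are not included, and they will limit the flatness of an actual sample.

## SUPPLEMENTARY MATERIAL

We write $h[u]=\int(|\nabla u|^2+V|u|^2)$. Functions are extended by zero into etched regions. We use the min–max principle and unique continuation: a solution that vanishes on an open subset of a connected domain vanishes identically.

### 1. Band edges: single-pillar levels

A unit cell contains two pillars. Decoupling them by Neumann or Dirichlet conditions gives

$$
E_{2n-1}(\mathbf k)\ge\mu_n,\qquad E_{2n}(\mathbf k)\le\delta_n.\tag{8}
$$

*Levels at $\Gamma$.* Periodic functions can be taken even or odd under inversion about the bond midpoints. This inversion exchanges the two pillars and reverses each neck. An even function is therefore determined by its restriction to one pillar, subject only to having no odd part on the necks. An odd function has no even part there. Hence the spectrum at $\Gamma$ is the union of the DN and ND spectra. In particular, $E_1(\Gamma)=\mu_1$, because the NN ground state is fully symmetric.

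*Levels at $K$.* The product of two neck reflections is a rotation by $2\pi/3$ about a hexagon center. It is also a primitive translation combined with a rotation by $2\pi/3$ about the pillar center. Take a member of an NN (DD) doublet with angular momentum $\pm1$, and reflect it evenly (oddly) in all necks. The result is a Bloch wave at $K$ or $K'$.

Conversely, take a state at $K$ that is invariant under the rotation about a hexagon center. Its even and odd parts under neck reflection restrict to NN and DD doublets, so its energy is at least $\lambda_{NN}$. All other states at $K$ have rotation eigenvalues $e^{\pm2\pi i/3}$. Reflection exchanges these, so they form degenerate pairs, as in Ref. [14].

### 2. Band edges: proof of Theorem 1

The three mirrors of a pillar cut it into six congruent chambers. A chamber has a side $\alpha$ on a bond axis, a side $\beta$ running toward a hexagon center, and a half-neck $\gamma$. Since $\Omega$ is connected, the chamber is connected and all three sides meet $\Omega$.

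Let $u_{ij}$ be the restriction of $u$ to the chamber that touches neck $i$ on the side of neck $j$, mapped onto a reference chamber. Given functions $f,g$ with $f=0$ on $\alpha$ and $g=0$ on $\beta$, and given $z\in\mathbb C^3$, put

$$
u_{ij}=z_i\,g+(z_i+z_j)\,f.\tag{9}
$$

This function is continuous across $\alpha$ and $\beta$.

Every doublet has the form (9), with $z$ ranging over $z_1+z_2+z_3=0$. To see this, take the real member that is odd under the first mirror, and set $f=u_{12}$ and $g=u_{23}$. Its three rotated copies sum to zero, which gives Eq. (9) with $z=(0,1,-1)$.

For a doublet, the even and odd parts on neck $i$ are

$$
z_i\,(g+f/2)\quad\text{and}\quad(z_j-z_k)\,f/2,\tag{10}
$$

where $\{i,j,k\}=\{1,2,3\}$. The DN problem thus adds the single condition $f=0$ on $\gamma$.

*Proof of Eq. (3).* Let $Q=h-\lambda_{DN}\|\cdot\|^2$. For $z=(0,1,-1)$,

$$
Q[u]=4\big(Q[f]+Q(f,g)+Q[g]\big),
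$$

where the forms on the right are taken over one chamber. This expression is nonnegative for all admissible pairs, and it vanishes for the pair $(f,g)$ of the lowest doublet. Varying the amplitudes of $f$ and $g$ separately gives

$$
Q[f]=Q[g]=-\tfrac12Q(f,g)\equiv c.
$$

The pair $(f,0)$ is admissible, so $c\ge0$.

If $c=0$, then $(f,0)$ is itself a null vector. Hence $Q(f,g')=0$ for every $g'$ vanishing on $\beta$. Then $f$ solves the equation with both Dirichlet and Neumann data zero on $\alpha$, so $f=0$. The same argument on $\beta$ gives $g=0$, a contradiction. Thus $c>0$. Moreover $f$ and $g$ are linearly independent, because their Gram determinant for $Q$ is $-3c^2$.

Now assign an arbitrary amplitude to every bond, and define $u$ by Eq. (9) on every pillar. On the neck of bond $b$, $u=z_bg$ from both sides, so $u$ is an admissible function on $\Omega$. One pillar contributes

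$$
c\sum_{i\ne j}\Big(|z_i|^2+|z_i+z_j|^2-4\,\mathrm{Re}\,\bar z_i(z_i+z_j)\Big)=-2c\,|z_1+z_2+z_3|^2 ,
$$

which proves Eq. (3).

*Part (a).* Bloch amplitudes $z_b$ give a three-dimensional space on which $Q\le0$. Hence $E_3(\mathbf k)\le\lambda_{DN}$.

Suppose equality holds. Choose $u\neq0$ in this space orthogonal to the two lowest Bloch waves. Then $u$ is an eigenfunction with $Q[u]=0$, so it belongs to the DN doublet on every pillar. By unique continuation, it equals the periodic extension of Section 1. Thus $\mathbf k=\Gamma$.

The lower bound is Eq. (8). If it is attained, some nonzero combination of the three lowest Bloch waves is orthogonal to the NN ground state on both pillars. Its mean energy is at most $\mu_2<\mu_4$, so it belongs to the NN doublet on each pillar and is a Bloch eigenfunction. By unique continuation, it is obtained by even reflection. Thus $\mathbf k=K$ or $K'$.

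For a finite sample, set $z_b=0$ on the closed necks. This gives $n_b$ trial functions, while Neumann decoupling leaves at most $n$ levels below $\mu_2$.

*Part (b).* The hypotheses imply $\mu_2=\mu_3=\lambda_{NN}$ and $\delta_2=\delta_3=\lambda_{DD}$. By Eq. (8), the interval $[\lambda_{NN},\lambda_{DD}]$ contains exactly bands 3 to 6. Section 1 then identifies

$$
E_3(K)=\lambda_{NN},\quad E_6(K)=\lambda_{DD},\quad E_3(\Gamma)=\lambda_-,\quad E_6(\Gamma)=\lambda_+ .
$$

It remains to prove $E_3(\mathbf k)\le\lambda\le E_6(\mathbf k)$ for both $\lambda=\lambda_{DN}$ and $\lambda=\lambda_{ND}$. Let $\Phi$ be the corresponding doublet, and now let $Q=h-\lambda\|\cdot\|^2$, which vanishes on $\Phi$.

By Eq. (10), the value of a member of $\Phi$ on a neck is a multiple of one fixed profile. Matching two pillars therefore imposes three conditions on four amplitudes, and leaves a nonzero Bloch function with $Q=0$. The DD ground states of the two pillars have $Q<0$ and are orthogonal to it by symmetry, both in norm and for $Q$. This gives $E_3\le\lambda$.

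Likewise, the normal derivative of a member of $\Phi$ on a neck is a multiple of one fixed profile $\nu$. Let $u$ be a smooth Bloch function vanishing near the walls; such functions are dense in the form domain. Impose five conditions: $\int\nu u=0$ on the three necks, and orthogonality to the NN ground state $\phi_1$ on both pillars.

By Green's formula, $u$ is then $Q$-orthogonal to $\Phi$ on each pillar. If $Q[u]<0$ on a pillar, then $Q\le0$ on the four-dimensional span of $\phi_1$, $\Phi$ and $u$. This contradicts $\mu_4>\lambda$. So $Q\ge0$ under five conditions, and $E_6\ge\lambda$. Continuity of the bands completes the proof. ∎

### 3. Overlapping pillars: proof of Theorem 2

Set $R=1$. As $\epsilon\to0$, the necks shrink to points, which have zero capacity. The levels and eigenfunctions of all four problems therefore converge to those of the Dirichlet disc. The hypotheses of Theorem 1(b) follow, and $B=\delta_1-\mu_1$.

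Consider two problems that differ only in the condition on one parity, with $m=0$ for even and $m=1$ for odd. Let $u_D,u_N$ be real normalized eigenfunctions converging to the same disc mode $u_0$. Let $\beta_{0,j}$ be the inward normal derivative of $u_0$ at neck $j$, and $\beta_{1,j}$ the tangential derivative of that normal derivative. We prove

$$
\lambda_D-\lambda_N=\epsilon^{2m+2}\Big[c_m\sum_j\beta_{m,j}^2+o(1)\Big],\qquad c_0=\frac\pi2,\quad c_1=\frac\pi{16}.\tag{11}
$$

Let $U_D,U_N$ be the parts of parity $m$ near a neck. Green's formula gives

$$
(\lambda_D-\lambda_N)\langle u_D,u_N\rangle=\sum_{\text{necks}}\int U_N\,\partial_{\rm in}U_D .\tag{12}
$$

Each integral is conformally invariant.

*Straightening the wall.* Place one neck on $[-\epsilon,\epsilon]$ in the complex $Z$ plane, with the disc above it. With $\sin\vartheta=\epsilon$, define $\zeta=\xi+i\eta$ by

$$
\omega\equiv\frac{\epsilon+\zeta}{\epsilon-\zeta}=\Big(\frac{\epsilon+Z}{\epsilon-Z}\Big)^{\pi/(\pi-\vartheta)}.
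$$

This maps the disc cut by that neck onto the upper half-plane, and the neck onto $[-\epsilon,\epsilon]$. It preserves parity. The half-disc $|\zeta|<1$ avoids the other necks, and there $-\Delta U=\lambda\rho U$, with

$$
\rho=\Big|\frac{dZ}{d\zeta}\Big|^2=\Big(1-\frac\vartheta\pi\Big)^2\Big|\frac{\epsilon^2-Z^2}{\epsilon^2-\zeta^2}\Big|^2\le C\max(|\omega|,|\omega|^{-1})^{2\vartheta/\pi}.
$$

As $\epsilon\to0$, $Z\to\zeta/(1-i\zeta/2)$, and $\rho$ converges in every $L^p$ with $p<\infty$. In the limit, the part of $u_0$ with parity $m$ starts as $\beta_m\xi^m\eta$.

*Local estimates.* Read $\eta$, and also $\xi$ if $m=1$, as the radius in $\mathbb R^3$. Then $G=U_D/(\xi^m\eta)$ solves $-\Delta G=\lambda\rho G$ in dimension $4+2m$. Interior elliptic estimates give uniform convergence of $G$ near the origin. On the neck, therefore,

$$
\partial_\eta U_D=\xi^m\,[\beta_m+o(1)].\tag{13}
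$$

Similarly, $|U_N|/|\xi|^m$, extended evenly in $\eta$, is a subsolution in dimension $2+2m$. Hence $|U_N|\le C|\xi|^m$ for $|\zeta|<1/2$.

*The neck integral.* Define the harmonic functions

$$
\Theta_m=2^{-m}\,\mathrm{Im}\big[\zeta^m\big(\sqrt{\zeta^2-\epsilon^2}-\zeta\big)\big].
$$

They vanish on the wall, have the sign of $\xi^m$, and satisfy $-\partial_\eta\Theta_m=\xi^m$ on the neck. In polar coordinates, $|\Theta_m|\le C\epsilon^{2m+2}r^{-m-1}$, and

$$
\epsilon^{-2}\Theta_0\to\frac{\sin\theta}{2r},\qquad \epsilon^{-4}\Theta_1\to\frac{\sin2\theta}{16r^2}.
$$

Let $\chi\ge0$ be a radial cutoff, equal to one near the origin and supported in $r<1/2$. Green's formula gives

$$
\int_{-\epsilon}^{\epsilon}\xi^mU_N\,d\xi=\int U_N\,(\Delta+\lambda\rho)(\chi\Theta_m).\tag{14}
$$

After division by $\epsilon^{2m+2}$, the integrand on the right is bounded by $C(1+\rho)/r$. It is uniformly integrable, so we may pass to the limit. Green's formula then reduces the limit to a small semicircle around the origin. There, a term $Ar^n\sin n\theta$ paired with $A'r^{-n}\sin n\theta$ contributes $\pi nAA'$. The limit is thus $\pi\beta_0/2$ for $m=0$, and $\pi\beta_1/16$ for $m=1$.

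The same calculation for the subsolution $|U_N|$, restricted to $\xi>0$ if $m=1$, gives $\int_{-\epsilon}^{\epsilon}|\xi|^m|U_N|\,d\xi=O(\epsilon^{2m+2})$. This controls the error in Eq. (13), and Eq. (11) follows from Eq. (12).

The normalized $S$ mode has normal derivative $j_0/\sqrt\pi$, so $\sum_j\beta_{0,j}^2=3j_0^2/\pi$. The $P$ mode has normal derivative $\sqrt{2/\pi}\,j_1\cos(\theta-\theta_0)$, so $\sum_j\beta_{0,j}^2=\sum_j\beta_{1,j}^2=3j_1^2/\pi$.

Apply Eq. (11) to the $S$ level and to the pairs (DN, NN), (DD, ND) and (ND, NN). This gives $\lambda_{DN}<\lambda_{ND}$ and all the stated asymptotics. ∎

### 4. Channel lattice: proof of Theorem 3(a,b)

Set $w=1$. A pillar consists of the junction triangle $J$ and three half-channels $0<x<\ell/2$, $|y|<1/2$. In half-channel $j$, write

$$
u=\varphi_j(x)\sqrt2\cos\pi y+u_j^\perp ,
$$

where $u_j^\perp$ contains the higher transverse modes. Let $\hat u=(u|_J,u_1^\perp,u_2^\perp,u_3^\perp)$, and let $q[\hat u]$ be its contribution to $h-\pi^2\|\cdot\|^2$. Then

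$$
h[u]-\pi^2\|u\|^2=\sum_j\int|\varphi_j'|^2+q[\hat u],\qquad \|u\|^2=\sum_j\int|\varphi_j|^2+\|\hat u\|^2 .
$$

We first prove two inequalities:

$$
q[\hat u]\ge\tfrac{\pi^2}4\|\hat u\|^2+\tfrac15\sum_j|\varphi_j(0)|^2\qquad\text{if $u$ has no fully symmetric component,}\tag{15}
$$

$$
q[\hat u]\ge\tfrac{\pi^2}2\|\hat u\|^2-7.8\sum_j|\varphi_j(0)|^2\qquad\text{if $u$ is fully symmetric.}\tag{16}
$$

*Proof of Eq. (15).* Here $u$ has zero mean on $J$. The first nonzero Neumann level of $J$ is $16\pi^2/9$; such Neumann bounds on junctions are used in Ref. [15]. The inradius of $J$ is $r_0=1/(2\sqrt3)$. The divergence theorem for $\mathbf r|u|^2$ gives

$$
\int_{\partial J}|u|^2\le\frac2{r_0}\|u\|_J^2+4\|u\|_J\|\nabla u\|_J\le1.4\,\|\nabla u\|_J^2 .
$$

Also $\|\nabla u\|_J^2-\frac54\pi^2\|u\|_J^2\ge\frac{19}{64}\|\nabla u\|_J^2$. The higher channel modes have energy at least $4\pi^2$. Since $19/64>1.4/5$, Eq. (15) follows.

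*Proof of Eq. (16).* On an interval $(0,L)$ with $pL<\pi/2$,

$$
\int_0^L(|F'|^2-p^2|F|^2)\ge-p\tan(pL)\,|F(0)|^2.\tag{17}
$$

Cut $J$ into three triangles with apex at its center. Fill each with segments perpendicular to its base; their length is at most $r_0$. For $p^2=3\pi^2/2$ we have $p\tan(pr_0)<7.8$, so

$$
\int_J(|\nabla u|^2-p^2|u|^2)\ge-7.8\sum_j\big(|\varphi_j(0)|^2+\|u_j^\perp(0,\cdot)\|^2\big).
$$

Since $u_j^\perp$ is even, its transverse energy is at least $9\pi^2$. Its contribution to $h-p^2\|\cdot\|^2$ is therefore at least $\kappa\tanh(\kappa\ell/2)\|u_j^\perp(0,\cdot)\|^2$, with $\kappa=\pi\sqrt{15/2}$. The coefficient exceeds $8.5$, which proves Eq. (16).

*Order of the levels.* If all $\varphi_j(0)$ vanish, Eqs. (15) and (16) give $h[u]\ge(\pi^2+\pi^2/\ell^2)\|u\|^2$. The three conditions form one symmetric singlet and one doublet. Hence at most one symmetric singlet and one doublet lie below $\pi^2+\pi^2/\ell^2$.

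The trial function $\varphi_j=z_j\sin(\pi x/\ell)$, with $\hat u=0$ and $\sum z_j=0$, has exactly this energy. It is not an eigenfunction, since it vanishes on $J$. Together with Eq. (15), this gives

$$
\mu_2=\lambda_{NN}=\pi^2+e<\mu_4,\qquad 0<e<\pi^2/\ell^2 .
$$

Theorem 1(a) now yields $W\le\lambda_{DN}-\lambda_{NN}$.

*Width.* Let $u$ belong to the NN doublet, and let $Q=h-\lambda_{NN}\|\cdot\|^2$. The odd part of $u$ in channel $j$ is

$$
\sum_{n\ge1}b_{jn}\frac{\cosh\kappa_n(\ell/2-x)}{\cosh(\kappa_n\ell/2)}\sqrt2\sin2\pi ny,\qquad \kappa_n^2=4\pi^2n^2-\lambda_{NN},
$$

and $\kappa_n\ell/2\ge S$. The odd parts contribute $\mathcal O=\sum|b_{jn}|^2\kappa_n\tanh(\kappa_n\ell/2)$ to $Q[u]=0$. The junction and the higher even modes contribute nonnegative amounts. Therefore

$$
\mathcal O\le e\sum_j\int|\varphi_j|^2 .
$$

Replace both hyperbolic cosines by hyperbolic sines. The new function $\tilde u$ still transforms as a doublet and is admissible for the DN problem. Its energy is obtained by changing $\tanh$ into $\coth$. Since $\coth^2-1=\sinh^{-2}$,

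$$
Q[\tilde u]\le\frac{\mathcal O}{\sinh^2S},\qquad \|\tilde u\|^2\ge\sum_j\int|\varphi_j|^2 .
$$

It follows that

$$
W\le e/\sinh^2S,\tag{18}
$$

which proves Eq. (6).

*Tuning.* The level $\mu_1$ depends continuously on $\sigma$. At $\sigma=0$, take $\cos\pi y$ in each channel and in the adjacent third of $J$. This trial function has $h-\pi^2\|\cdot\|^2=-6r_0<0$, so $\mu_1<\pi^2$.

As $\sigma\to1/2$, the channel mouths close. Then $\mu_1$ tends to the smaller of $\pi^2+\pi^2/\ell^2$ and $64\pi^2/3$, the ground level of the remaining triangle. So $\mu_1=\pi^2$ for some intermediate $\sigma$, which we now fix. Taking constant $\varphi_j$ shows that $q\ge0$.

*Splitting of the Dirac bands.* By Section 1, $E_2(\Gamma)\ge\min(\delta_1,\mu_2)$. Thus $B\ge\min(\delta_1-\pi^2,e)$.

Let $p=\pi/(\ell+3.2)$. Since $q\ge0$, we have $q\ge(2p^2/\pi^2)\,q$. For symmetric $u$, Eq. (16) then gives

$$
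q[\hat u]\ge p^2\|\hat u\|^2-1.6\,p^2\sum_j|\varphi_j(0)|^2 .
$$

If $\varphi_j(\ell/2)=0$, then

$$
\int(|\varphi_j'|^2-p^2|\varphi_j|^2)\ge p\cot(p\ell/2)\,|\varphi_j(0)|^2 ,
$$

and $p\cot(p\ell/2)=p\tan(1.6p)\ge1.6p^2$. Hence $\delta_1-\pi^2\ge\pi^2/(\ell+3.2)^2$.

Next let $p=\pi/(\ell+10)$. Then $p\tan(p\ell/2)=p\cot5p\le1/5$, so Eqs. (15) and (17) give $e\ge\pi^2/(\ell+10)^2$. These two bounds, Eq. (18), and $e<\pi^2/\ell^2$ prove Eq. (7). ∎

### 5. Channel lattice: Dirac cones

Let $\nu_n$ be the bands of the honeycomb graph with unit edges and Kirchhoff conditions. They are known [3]:

$$
\sqrt{\nu_{1,2}}=\arccos(\pm|F|/3),\qquad \nu_3=\pi^2,\qquad F=\sum_je^{i\mathbf k\cdot\mathbf d_j},
$$

where the $\mathbf d_j$ are the three bond vectors of our lattice. We show that, at fixed $a\mathbf k$,

$$
\ell^2\,[E_n(\mathbf k)-\pi^2]\to\nu_n\qquad(\ell\to\infty).\tag{19}
$$

*Upper bound.* The NN ground state $\psi$ has constant $\varphi_j$ and $q[\hat\psi]=0$. By Eq. (16), we can normalize it to $\varphi_j=1$, and then $\|\hat\psi\|\le C$.

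Given a continuous Bloch function on the graph, stretch it to define the $\varphi_j$. On each pillar, let $\hat u$ be its vertex value times $\hat\psi$. Make the evanescent tails vanish at the necks by the replacement used in Section 4, at an exponentially small cost. Min–max then gives the upper bound in Eq. (19).

*Lower bound.* Take orthonormal eigenfunctions with $E_n-\pi^2\le C/\ell^2$. Since $q\ge0$, the rescaled amplitudes $\ell^{1/2}\varphi_j(\ell x)$ are bounded in $H^1$. Thus $\varphi_j(0)=O(\ell^{-1/2})$, and Eqs. (15) and (16) give $\|\hat u\|\to0$.

Equation (15) also shows that the rescaled amplitudes differ at a vertex by $O(\ell^{-1/2})$. A subsequence therefore converges to orthonormal continuous functions on the graph, without increase of energy. This proves Eq. (19), and in particular $a^2B\to\pi^2$.

*The cone.* At $K$, $\nu_1=\nu_2=\pi^2/4$. Equations (6) and (19) also give $\ell^2e\to\pi^2$. For large $\ell$, the two lowest levels at $K$ thus lie below $\lambda_{NN}$. By Section 1 they are exactly degenerate.

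Put $\mathbf p=a(\mathbf k-K)$. On periodic functions, the Bloch form of $a^2(H-\pi^2)$ is

$$
\mathfrak h[u]+\mathbf p\cdot\mathfrak b[u]+\mathbf p\cdot\mathbf p\,\|u\|^2 .
$$

It is nonnegative for all real $\mathbf p$, because $\mu_1=\pi^2$. Hence $|\mathfrak b[u]|\le2\,\mathfrak h[u]^{1/2}\|u\|$, uniformly in $\ell$. The rescaled gap above the pair tends to $3\pi^2/4$.

Analytic perturbation theory for forms [16] now shows that $a^2(E_1+E_2-2\pi^2)$ and $D=a^4(E_2-E_1)^2$ are holomorphic and uniformly bounded in a fixed complex neighborhood of $\mathbf p=0$. Threefold symmetry removes the linear terms of both. It also forces

$$
D=4a^2v^2|\mathbf p|^2+O(|\mathbf p|^3)
$$

for some $v\ge0$.

By Vitali's theorem and Eq. (19), the Taylor coefficients of $D$ converge to those of $(\nu_2-\nu_1)^2$. Since $|F|=\frac32|\mathbf p|+O(|\mathbf p|^2)$, we have $\nu_2-\nu_1=\pi|\mathbf p|+O(|\mathbf p|^2)$. Therefore $av\to\pi/2$. In particular, $v>0$ for large $\ell$, which proves Theorem 3(c). ∎
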